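\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\newtheorem*{MainA}{Theorem \ref{arc}}
\newtheorem*{MainB}{Theorem \ref{cell}}
\newtheorem*{MainC}{Theorem \ref{poly}}
\newtheorem*{MainD}{Theorem \ref{sphere}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title[Separation of homogeneous spaces]
{Separation of homogeneous spaces by arcs and cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

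\begin{abstract}
Kallipoliti and Papasoglu asked whether an arc can separate a
two-dimensional locally connected homogeneous continuum. We prove that
it cannot, even without local connectedness. More generally, no region
in a homogeneous locally compact space of dimension at least $n$ is
separated by an $(n-1)$-cell, or by any acyclic compact polyhedron of
dimension less than $n$. The proof shows that, near a separator of
this kind, the top-dimensional cohomology of the space comes from that
of the separator. As an application, the $2$-sphere is the only simply
connected homogeneous continuum which is separated by a simple closed
curve.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Throughout, spaces are separable and metrizable, and $X$ denotes a
homogeneous locally compact space.

A {\em region} is a non-empty connected open set. A set $A$
{\em separates} a region $W$ if $A$ is a closed subset of $W$ and
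$W\setminus A$ is disconnected. Krupski \cite{kr1,kr2} proved that no
region in an $n$-dimensional homogeneous locally compact space is
separated by a set of dimension $\le n-2$. Karassev, Krupski, Todorov
and Valov \cite{kktv} strengthened this for continua and extended it
to other dimension functions.

Separators of dimension $n-1$ always exist, so here one can only hope
to restrict their topological type. Bing and Borsuk \cite{bb} asked
whether a closed set acyclic in dimension $n-1$ can separate an
$n$-dimensional homogeneous ANR-compactum. Motivated by a theorem on
finitely presented groups, Kallipoliti and Papasoglu \cite{kp} showed
that arcs do not separate locally connected, simply connected
homogeneous continua. They asked \cite[Question 1]{kp} whether the
same is true for every locally connected homogeneous continuum of
dimension two.

We answer the question of Kallipoliti and Papasoglu affirmatively,
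together with its analogues in all dimensions. These are our main
results.

\begin{MainA}
If $\dim X\ge2$, then no region in $X$ is separated by an arc or, more
generally, by a dendrite.
\end{MainA}

\begin{MainB}
Let $\dim X\ge n\ge2$. If a compactum $A$ separates a region in $X$
and embeds in an $(n-1)$-manifold, then $A$ contains a closed
$(n-1)$-manifold. In particular, no $(n-1)$-cell separates a region
in $X$.
\end{MainB}

\begin{MainC}
Let $\dim X\ge n\ge2$. If a compact polyhedron $A$ with
$\dim A\le n-1$ separates a region in $X$, then $H_1(A;\Z)\ne0$ or
$H^{n-1}(A;\Z)\ne0$. In particular, $A$ is not acyclic.
\end{MainC}

No tameness is assumed here: cells and polyhedra may be embedded in
$X$ in any way. Simple closed curves, unlike arcs, can separate
two-dimensional homogeneous continua, but this has strong consequences.

\begin{MainD}
A simply connected homogeneous continuum which is separated by a
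simple closed curve is homeomorphic to $\mathbb S^2$.
\end{MainD}

Several special cases of Theorem~\ref{arc} were known besides the one
in \cite{kp}. Karassev, Todorov and Valov \cite{ktv} proved that a
finite-dimensional homogeneous continuum with $\check H^n(X;G)\ne0$ is
not separated by a compactum $K$ with $\dim_GK\le n-1$ and
$\check H^{n-1}(K;G)=0$; for ANR's see also Yokoi \cite{yo}. This
excludes separating arcs when $\check H^2(X;G)\ne0$. Van Mill and
Valov \cite{mv} excluded them in strongly locally homogeneous spaces.
The closest result is due to Valov \cite{v1}, see also
\cite[Section 4]{v2}. It rules out irreducible separators which are
acyclic in dimension $n-1$ and have, at some point, a so-called special
base of neighborhoods with acyclic boundaries. An end point of an arc
has no such base, and the requirement that the base be special is
removed in \cite{v1} only for strongly locally homogeneous spaces.
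Our theorems need neither a cohomological hypothesis on $X$ nor a
stronger form of homogeneity.

The method comes from \cite{kktv} and \cite{kr1}. There one takes a
minimal closed set over which a map does not extend. A partition of
small dimension cannot separate this set, because extensions over the
two sides could be glued together. The Effros theorem then pushes the
minimal set across a supposed separator. For partitions of dimension
$n-1$ the gluing meets an obstruction, namely a Mayer--Vietoris
coboundary, and the argument breaks down. Our main step is to choose
the minimal set {\em modulo the subgroup generated by these
obstructions} for all small translates of the separator. This yields
Theorem~\ref{key}, from which all the results above are derived. We
also use the invariance of a cohomology class under small
homeomorphisms, an idea familiar from \cite{bb,br,ktv,yo}.

The last section contains examples showing that the hypotheses are
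needed, and two questions.

\section{Walls and small homeomorphisms}

We write $H^k_c$ for \v Cech cohomology with compact supports. The
coefficients are integers unless indicated. Let $Y$ be locally compact.
If $K\subset Y$ is closed, $\gamma|K$ denotes the restriction of
$\gamma\in H^k_c(Y)$. If $O\subset Y$ is open, the image of
$\gamma\in H^k_c(O)$ in $H^k_c(Y)$ is denoted by $\gamma^Y$, and such
images are said to be {\em carried by} $O$. We need the following
standard facts, see \cite[Chapter II]{bre}.

\begin{itemize}
\item[(C1)] For closed $K\subset Y$ there is an exact sequence
$$H^k_c(Y\setminus K)\to H^k_c(Y)\to H^k_c(K)\to
H^{k+1}_c(Y\setminus K).$$

\item[(C2)] If $\{K_i\}$ is a decreasing chain of closed subsets of
$Y$, then $H^k_c(\bigcap K_i)=\varinjlim H^k_c(K_i)$.

\item[(C3)] If $\dim Y\le k$, then $H^j_c(Y)=0$ for $j>k$, the
restriction $H^k_c(Y)\to H^k_c(K)$ is onto for every closed $K$, and
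for every open cover $\{O_i\}$ of $Y$ the sequence
$$\textstyle\bigoplus_{i,j}H^k_c(O_i\cap O_j)\to
\bigoplus_iH^k_c(O_i)\to H^k_c(Y)\to0$$
is exact. If $\dim Y=k$, then $H^k_c(O)\ne0$ for some open
$O\subset Y$.

\item[(C4)] If $Y$ is the union of closed sets $Y'$ and $Y''$, there is
an exact sequence
$$H^{k-1}_c(Y'\cap Y'')\overset{\delta}{\longrightarrow}H^k_c(Y)\to
H^k_c(Y')\oplus H^k_c(Y'').$$
It is natural with respect to homeomorphisms, restriction to closed
subsets and extension from open subsets.
\end{itemize}

By homogeneity and the countable sum theorem, all non-empty open
subsets of $X$ have the same dimension. Hence a locally closed set of
dimension less than $\dim X$ is nowhere dense. The first lemma is a
form of Kuz'minov's theorem on obstruction points \cite{ku}.

\begin{lem}\label{obstruction}
If $\dim X=n<\infty$, then every $x\in X$ has an open neighborhood
$O_x$ such that $H^n_c(P)\to H^n_c(O)$ is non-trivial for all open
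sets $P,O$ with $x\in P\subset O\subset O_x$.
\end{lem}

\begin{proof}
Take an open set $E$ with $H^n_c(E)\ne0$. By (C3), $E$ is not covered
by open sets carrying only the zero class of $H^n_c(E)$. So there is
$x\in E$ each neighborhood of which carries a non-zero class, and
$O_x=E$ works for this point. Homogeneity gives the statement for all
other points.
\end{proof}

Let $\alpha X$ be the one-point compactification of $X$. The group
$H(X)$ of homeomorphisms of $X$, with the topology of uniform
convergence on $\alpha X$, is Polish. For compact $L$ and open $O$,
the conditions $h(L)\subset O$ and $L\subset h(O)$ define open subsets
of $H(X)$. We use the Effros theorem in the following form, see also
\cite{an}.

\begin{thm}[Effros \cite{ef}]\label{effros}
For every open $\cN\subset H(X)$ and every $x\in X$, the set
$\cN x=\{h(x):h\in\cN\}$ is open in $X$.
\end{thm}

For $h\in H(X)$ and an open set $O$, let
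$h_*\colon H^k_c(O)\to H^k_c(h(O))$ be the induced isomorphism.

\begin{lem}\label{stable}
Let $N\subset O'\subset O$ be open subsets of $X$, where $\cl(O')$ is
a compact subset of $O$. Let $\Gamma\subset H^k_c(N)$ be a subgroup
whose image in $H^k_c(O')$ is finitely generated. Then the identity
has an open neighborhood $\cN\subset H(X)$ such that $h(N)\subset O$
and $(h_*\gamma)^O=\gamma^O$ for all $h\in\cN$ and $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
If $h(O')\subset O$, then $(h_*\gamma)^O=(h_*(\gamma^{O'}))^O$. So it
suffices to treat a single class
$\gamma\in H^k_c(O')=\check H^k(\alpha X,\alpha X\setminus O')$. Write
$\gamma=f^*\gamma_0$, where $f$ maps this pair into a pair $(Q,Q_0)$ of
compact polyhedra. If $h$ is close to the identity, then
$h(O')\subset O$, and
$$f,\ f\circ h^{-1}\colon(\alpha X,\alpha X\setminus O)\to(Q,Q_0)$$
are so close that they are homotopic as maps of pairs. They pull
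$\gamma_0$ back to $\gamma^O$ and $(h_*\gamma)^O$, respectively.
\end{proof}

\begin{dfn}
A locally compact space $Y$ has {\em property $(F_k)$} if every open
neighborhood $D$ of any point $y\in Y$ contains an open neighborhood
$D'$ of $y$ such that $H^k_c(D')\to H^k_c(D)$ has a finitely generated
image.
\end{dfn}

\begin{lem}\label{finite}
Every locally compact subspace $Y$ of a locally compact ANR-space $Q$
with $\dim Q\le k$ has property $(F_k)$.
\end{lem}

\begin{proof}
Replacing $Q$ by an open subset, we may assume that $Y$ is closed in
$Q$. The space $Q$ has property $(F_k)$ by Wilder's finiteness theorem
\cite[Section II.17]{bre}; for manifolds and polyhedra this is obvious.
For open $E\subset Q$ the restrictions $H^k_c(E)\to H^k_c(E\cap Y)$
are onto by (C3), and they commute with extension. So the property
passes to $Y$.
\end{proof}

\begin{dfn}
A non-empty set $C\subset X$ is a {\em wall} with {\em sides} $U,V$ if
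$U$ and $V$ are disjoint open sets missing $C$, the {\em domain}
$W=U\cup C\cup V$ is open, and $C\subset\cl(U)\cap\cl(V)$.
\end{dfn}

A wall is closed and nowhere dense in its domain. If $h\in H(X)$, then
$h(C)$ is a wall with sides $h(U)$ and $h(V)$. For every open
$O\subset W$, the closed cover $\{O\setminus V,O\setminus U\}$ of $O$
gives, by (C4), homomorphisms
$$\delta_O\colon H^{k-1}_c(C\cap O)\to H^k_c(O).$$

\begin{lem}\label{wall}
A nowhere dense set $A$ which separates a region $W$ contains a wall
with domain $W$.
\end{lem}

\begin{proof}
Write $W\setminus A=U_0\cup V_0$ with $U_0,V_0$ disjoint, open and
non-empty. Their closures cover the connected set $W$, so
$C=W\cap\cl(U_0)\cap\cl(V_0)$ is a non-empty subset of $A$. It is a
wall with sides $W\setminus\cl(V_0)\supset U_0$ and
$W\setminus\cl(U_0)\supset V_0$.
\end{proof}

The next lemma is the crossing argument of \cite{kr1} and
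\cite[Section 4]{kktv}, adapted to walls.

\begin{lem}\label{cross}
Let $C$ be a wall with sides $U,V$ and domain $W$, and let
$\dim C\le n-1$. Let $p\in C$ and let $\cN\subset H(X)$ be open.
Suppose that $K\subset h(W)$ for all $h\in\cN$, that
$K\cap\cN p\ne\varnothing$, and that $\dim K\ge n$. Then, for some
$h\in\cN$, the set $K$ meets both $h(U)$ and $h(V)$.
\end{lem}

\begin{proof}
Choose $h_0\in\cN$ with $y=h_0(p)\in K$. Since $\dim K>\dim C$, there
is a point $y'\in K\setminus h_0(C)$, say $y'\in h_0(U)$. The set
$\cN'=\{h\in\cN:y'\in h(U)\}$ is open and contains $h_0$. By
Theorem~\ref{effros}, $\{h^{-1}(y):h\in\cN'\}$ is a neighborhood of
$p$, so it meets $V$. Thus $y\in h(V)$ and $y'\in h(U)$ for some
$h\in\cN'$.
\end{proof}

We record a version of Krupski's theorem.

\begin{pro}\label{dim}
If $X$ contains a wall $C$ with $\dim C\le n-1$, where $n\ge1$, then
$\dim X\le n$.
\end{pro}

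\begin{proof}
Let $W$ be the domain of $C$ and let $p\in C$. Choose open
neighborhoods $O$ of $p$ and $\cN$ of the identity such that
$O\subset h(W)$ for all $h\in\cN$. If $\dim X>n$, then the open set
$O\cap\cN p$ contains a compactum of dimension $>n$, possibly infinite.
By the Cantor manifold theorems, see \cite[Sections 2 and 3]{kktv},
the latter contains a continuum $K$ with $\dim K>n$ which is not
separated by any closed set of dimension $\le n-1$. But
Lemma~\ref{cross} gives $h$ such that $K\cap h(C)$ separates $K$.
\end{proof}

\section{Separation by arcs and cells}

In Lemma~\ref{flux} and Theorem~\ref{key}, $C$ is a wall with sides
$U,V$ and domain $W$ such that $\dim C\le n-1$ and $C$ has property
$(F_{n-1})$.

\begin{lem}\label{flux}
For every open $O\subset W$ and every $q\in C\cap O$ there are open
neighborhoods $N\subset O$ of $q$ and $\cN$ of the identity such that
$h(N)\subset O$ and
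\begin{equation}\label{eqflux}
(h_*\delta_N\beta)^O=(\delta_N\beta)^O
\quad\text{for all $h\in\cN$ and $\beta\in H^{n-1}_c(C\cap N)$.}
\end{equation}
The same then holds, with the same $\cN$, for every smaller open
neighborhood of $q$ in place of $N$.
\end{lem}

\begin{proof}
Take an open neighborhood $O'$ of $q$ with compact closure in $O$.
Choose $N\subset O'$ so that
$H^{n-1}_c(C\cap N)\to H^{n-1}_c(C\cap O')$ has a finitely generated
image. By (C4), the image of $\im\,\delta_N$ in $H^n_c(O')$ is finitely
generated, and Lemma~\ref{stable} applies. The last assertion also
follows from (C4).
\end{proof}

The following theorem is the main tool of the paper.

\begin{thm}\label{key}
For every open $O\subset W$ and every $p\in C\cap O$ there is an open
neighborhood $P\subset O$ of $p$ such that each class in $H^n_c(O)$
carried by $P$ belongs to the image of
$\delta_O\colon H^{n-1}_c(C\cap O)\to H^n_c(O)$.
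\end{thm}

\begin{proof}
Take $N$ and $\cN$ from Lemma~\ref{flux} for the point $p$. Shrinking
$\cN$, we find an open neighborhood $B\subset N$ of $p$ such that
$B\subset h(N)$ for all $h\in\cN$. In particular, $B$ lies in the
domain of each wall $h(C)$, $h\in\cN$. Let
$$\delta^h\colon H^{n-1}_c(h(C)\cap B)\to H^n_c(B)$$
be the corresponding coboundary, and put
$$\Phi=\sum_{h\in\cN}\im\,\delta^h\subset H^n_c(B),\qquad
P=B\cap\cN p.$$
By Theorem~\ref{effros}, $P$ is an open neighborhood of $p$.

The extension to $h(N)$ of an element of $\im\,\delta^h$ has the form
$h_*\delta_N\beta$. Hence, by \eqref{eqflux}, the image of $\Phi$ in
$H^n_c(O)$ lies in $\im\,\delta_O$. It remains to show that $\Phi$
contains every class in $H^n_c(B)$ carried by $P$. We first prove that
elements of $\Phi$ can be split along any of the walls $h(C)$.

\begin{claim}\label{split}
Let $h\in\cN$. Every $\psi\in\Phi$ can be written as
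$\psi=\psi'+\psi''$, where $\psi',\psi''\in\Phi$, the class $\psi'$ is
carried by $B\cap h(U)$, and $\psi''$ is carried by $B\cap h(V)$.
\end{claim}

It is enough to consider $\psi=\delta^g\beta$ with $g\in\cN$. For each
$q\in g(C)\cap B$, apply Lemma~\ref{flux} to the wall $g(C)$ and the
open set $B$. We obtain neighborhoods $N_q\subset B$ of $q$ and $\cN_q$
of the identity. The set $B\cap h(U\cup V)$ is dense in $B$, so by
Theorem~\ref{effros} there is $f_q\in\cN_q$ with
$f_q(q)\in B\cap h(U\cup V)$. Shrink $N_q$ so that $f_q(N_q)$ lies in
$B\cap h(U)$ or in $B\cap h(V)$.

Since $\dim C\le n-1$, (C3) shows that $\beta$ is a finite sum of
classes $\beta_q$ carried by the sets $g(C)\cap N_q$. Each
$\delta^g\beta_q$ belongs to $\Phi$, and by \eqref{eqflux} it is
carried by $f_q(N_q)$. Grouping these summands according to the side
which contains $f_q(N_q)$ proves the claim.

Suppose now that $\varphi\in H^n_c(B)$ is carried by $P$ and
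$\varphi\notin\Phi$. Let $\mathcal K$ be the family of all closed
subsets $K$ of $B$ such that
$$\varphi|K\ne\psi|K\quad\text{for every $\psi\in\Phi$.}$$
Then $B\in\mathcal K$. If $\varphi-\psi$ vanishes on the intersection
of a decreasing chain of closed sets, then by (C2) it vanishes on a
member of the chain. So Zorn's lemma provides a minimal
$K\in\mathcal K$.

As $0\in\Phi$, we have $\varphi|K\ne0$. Therefore $K$ meets $P$, by
(C1), and $\dim K\ge n$, by (C3). According to Lemma~\ref{cross}, there
is $h\in\cN$ such that
$$K'=K\setminus h(V)\quad\text{and}\quad K''=K\setminus h(U)$$
are proper closed subsets of $K$. Their union is $K$ and their
intersection is $K\cap h(C)$. By minimality, there are
$\psi_1,\psi_2\in\Phi$ with
$$\varphi|K'=\psi_1|K'\quad\text{and}\quad\varphi|K''=\psi_2|K''.$$
Write $\psi_i=\psi_i'+\psi_i''$ as in Claim~\ref{split}. Then
$\psi_i'|K''=0$ and $\psi_i''|K'=0$. Thus
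$\psi=\psi_1'+\psi_2''\in\Phi$ agrees with $\varphi$ both on $K'$ and
on $K''$.

By (C4), $(\varphi-\psi)|K$ is the coboundary of some
$\beta_0\in H^{n-1}_c(K\cap h(C))$. By (C3), $\beta_0$ is the
restriction of a class $\beta\in H^{n-1}_c(h(C)\cap B)$. Naturality
gives
$$\varphi|K=(\psi+\delta^h\beta)|K.$$
Since $\psi+\delta^h\beta\in\Phi$, this contradicts $K\in\mathcal K$.
\end{proof}

\begin{cor}\label{nofree}
Let $\dim X\ge n\ge2$, and let $C$ be a wall with $\dim C\le n-1$ and
property $(F_{n-1})$. Then $\dim X=n$, and the following hold.
\begin{enumerate}
\item For every $p\in C$, all sufficiently small open neighborhoods $D$
of $p$ in $C$ satisfy $H^{n-1}_c(D)\ne0$.
\item If an open subset $D$ of $C$ is embedded in an $(n-1)$-manifold
$M$ without boundary, then $D$ is open in $M$.
\end{enumerate}
\end{cor}

\begin{proof}
The equality $\dim X=n$ follows from Proposition~\ref{dim}. Let $W$ be
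the domain of $C$ and let $O_p$ be as in Lemma~\ref{obstruction}. An
open neighborhood $D\subset O_p$ of $p$ in $C$ equals $C\cap O$ for
some open $O\subset O_p\cap W$. The set $P$ from Theorem~\ref{key}
carries a non-zero class of $H^n_c(O)$. So $\delta_O\ne0$, which proves
(1).

In (2), $D$ is locally compact, hence locally closed in $M$. Let
$p\in D$, and let $E\cong\R^{n-1}$ be a small neighborhood of $p$ in
$M$ such that $D\cap E$ is closed in $E$. If $E\setminus D$ were
non-empty, then $H^{n-1}_c(E\setminus D)\to H^{n-1}_c(E)$ would be
onto. By (C1) and (C3) this would give $H^{n-1}_c(D\cap E)=0$, contrary
to (1). Thus $E\subset D$.
\end{proof}

We can now answer the question of Kallipoliti and Papasoglu.

\begin{thm}\label{arc}
If $\dim X\ge2$, then no region in $X$ is separated by an arc or, more
generally, by a dendrite.
\end{thm}

\begin{proof}
Suppose a dendrite $A$ separates a region. It is nowhere dense, so by
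Lemma~\ref{wall} it contains a compact wall $C$. Dendrites are AR's of
dimension $\le1$, so $C$ has property $(F_1)$ by Lemma~\ref{finite}.
By Proposition~\ref{dim}, $C$ is not a point.

Let $T$ be the smallest subcontinuum of $A$ containing $C$, and let $p$
be an end point of the dendrite $T$. Then $p$ has arbitrarily small
connected open neighborhoods $E$ in $T$ whose boundary is a single
point $e$. The set $T\setminus E$ is connected, so by the minimality of
$T$ each such $E$ meets $C$. Hence $p\in C$. (If $A$ is an arc, $p$ is
just the first or the last point of $C$.) Since $\cl(E)$ is a dendrite,
$$H^1_c(E)=\check H^1(\cl(E),e)=0.$$
By (C3), $H^1_c(C\cap E)=0$. This contradicts
Corollary~\ref{nofree}(1) with $n=2$.
\end{proof}

\begin{thm}\label{cell}
Let $\dim X\ge n\ge2$. If a compactum $A$ separates a region in $X$
and embeds in an $(n-1)$-manifold, then $A$ contains a closed
$(n-1)$-manifold. In particular, no $(n-1)$-cell separates a region
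in $X$.
\end{thm}

\begin{proof}
Attaching an open collar, we may assume that the manifold has no
boundary. By Lemmas~\ref{wall} and \ref{finite}, $A$ contains a compact
wall $C$ with property $(F_{n-1})$. By Corollary~\ref{nofree}(2), $C$
is open in the manifold. So $C$ is a closed $(n-1)$-manifold. An
$(n-1)$-cell contains no such manifold.
\end{proof}

\section{Separation by polyhedra}

The presence of a single wall which embeds in a polyhedron of
codimension one makes $X$ resemble a manifold in its top dimension.

\begin{pro}\label{structure}
Let $\dim X\ge n\ge2$, and suppose $X$ contains a wall $C$ which embeds
in a compact polyhedron of dimension $\le n-1$. Then $\dim X=n$, and
the following hold.
\begin{enumerate}
\item $X$ is locally connected.
\item If $O$ is a region and $B\subset O$ is open and non-empty, then
$H^n_c(B)\to H^n_c(O)$ is onto.
\item The group $H^n_c(O)$ is cyclic for every region $O$.
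\item There is a prime $r$ such that $\cL(O)=\Hom(H^n_c(O),\Z/r)$
defines a locally constant sheaf $\cL$ on $X$ with stalk $\Z/r$.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemma~\ref{finite}, Theorem~\ref{key} and Corollary~\ref{nofree}
apply to $C$. So $\dim X=n$, and $C$ is not contained in the
$(n-2)$-skeleton of the polyhedron. By Corollary~\ref{nofree}(2), some
$p\in C$ has a neighborhood in $C$ homeomorphic to $\R^{n-1}$. Hence
$p$ has arbitrarily small open neighborhoods $O$ in $X$ with
$H^{n-1}_c(C\cap O)\cong\Z$. Theorem~\ref{key} and homogeneity yield:
\begin{itemize}
\item[$(*)$] every open neighborhood $O$ of any $x\in X$ contains an
open neighborhood $P$ of $x$ such that $H^n_c(P)\to H^n_c(O)$ has a
cyclic image.
\end{itemize}

Fix an open set $O$. For open $B\subset O$, let $I(B)$ be the image of
$H^n_c(B)$ in $H^n_c(O)$. Let $x\in O$. Apply $(*)$ to a neighborhood
of $x$ with compact closure in $O$, and then apply Lemma~\ref{stable}.
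We get open neighborhoods $N\subset O$ of $x$ and $\cN$ of the identity
such that $h(N)\subset O$ and
\begin{equation}\label{move}
I(h(N'))=I(N')\quad\text{for all $h\in\cN$ and all open $N'\subset N$.}
\end{equation}

(1) Let $O\subset O_x$ be an open neighborhood of $x$ with compact
closure, where $O_x$ is as in Lemma~\ref{obstruction}. Suppose $O$ is
the union of disjoint open sets $O_1$ and $O_2$, with $x\in O_1$ and
$h(x)\in O_2$ for some $h\in\cN$. Put
$N'=N\cap O_1\cap h^{-1}(O_2)$. Then \eqref{move} gives
$I(N')\subset I(O_1)\cap I(O_2)=0$, contrary to
Lemma~\ref{obstruction}. Therefore every clopen subset of $\cl(O)$
containing $x$ contains $\cN x$. Since $\cl(O)$ is compact, the
component of $x$ in $\cl(O)$ contains the open set $\cN x$. Thus every
point has arbitrarily small connected neighborhoods.

(2) Let $S$ be the set of all $x\in O$ such that
$I(N')\not\subset I(B)$ for every open neighborhood $N'\subset O$ of
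$x$. Clearly, $S$ is closed in $O$ and misses $B$. If $x\in S$, then
$\cN x\subset S$ by \eqref{move}, so $S$ is open. Since $O$ is
connected, $S=\varnothing$. Now (C3) gives $I(B)=H^n_c(O)$.

(3) This follows from (2) and $(*)$.

(4) By (C3), $\cL$ is a sheaf for every prime $r$. By (1) and
Lemma~\ref{obstruction}, there is a region $O_0$ with
$H^n_c(O_0)\ne0$. This group is cyclic, so we can choose $r$ with
$\cL(O_0)\cong\Z/r$. For every region $O\subset O_0$, the restriction
$\cL(O_0)\to\cL(O)$ is injective by (2), and $\cL(O)$ has at most $r$
elements by (3). Hence it is an isomorphism, and $\cL$ is constant on
$O_0$. By homogeneity, it is constant near every point, with the same
stalk.
\end{proof}

\begin{thm}\label{poly}
Let $\dim X\ge n\ge2$. If a compact polyhedron $A$ with
$\dim A\le n-1$ separates a region in $X$, then $H_1(A;\Z)\ne0$ or
$H^{n-1}(A;\Z)\ne0$. In particular, $A$ is not acyclic.
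\end{thm}

\begin{proof}
Let $W$ be the region. By Lemma~\ref{wall}, $A$ contains a compact wall
$C$ with domain $W$. Let $r$ and $\cL$ be as in
Proposition~\ref{structure}, and assume $H_1(A;\Z)=0$. The automorphism
group of $\Z/r$ is Abelian, so $\cL$ has trivial monodromy on $A$.
Hence it has a nowhere zero section over $A$. This section extends over
an open set $O$ with $A\subset O\subset W$, that is, to a homomorphism
$z\colon H^n_c(O)\to\Z/r$.

Take $p\in C$, and let $P$ be given by Theorem~\ref{key}. The germ of
$z$ at $p$ is non-zero, so $z$ is non-zero on some class carried by
$P$. Therefore $z\circ\delta_O\ne0$, and
$\check H^{n-1}(C)=H^{n-1}_c(C\cap O)\ne0$. By (C3), this group is a
quotient of $H^{n-1}(A;\Z)$.
\end{proof}

\section{Applications to two-dimensional continua}

We use the following theorem of Wilder \cite[Theorem V.16.32]{bre}: a
second countable homology $2$-manifold over a field $k$ is a
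topological $2$-manifold. Here, a finite-dimensional locally compact
space is a homology $2$-manifold over $k$ if the sheaves $\mathcal H_j$
generated by $O\mapsto\Hom(H^j_c(O;k),k)$ vanish for $j\ne2$, and
$\mathcal H_2$ is locally constant with stalk $k$.

\begin{thm}\label{surface}
A homogeneous continuum $X$ with $\dim X\ge2$ is a closed surface if
and only if both of the following conditions hold:
\begin{enumerate}
\item some region in $X$ is separated by a set which embeds in a finite
graph;
\item $\check H^1(X;\Z/r)$ is finite for every prime $r$.
\end{enumerate}
\end{thm}

\begin{proof}
Closed surfaces obviously satisfy both conditions. Conversely, by
condition (1), Lemma~\ref{wall} and Proposition~\ref{structure}, $X$ is
a two-dimensional Peano continuum. Let $r$ and $\cL$ be as in that
proposition, and put $k=\Z/r$. Since $\dim X=2$, we have
$\mathcal H_j=0$ for $j>2$ and $H^2_c(O;k)=H^2_c(O)\otimes k$. So
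$\mathcal H_2=\cL$. Also $\mathcal H_0=0$, because $X$ is a
non-degenerate continuum. It remains to show that every $x\in X$ has
arbitrarily small open neighborhoods $O$ with $H^1_c(O;k)=0$.

By Lemma~\ref{wall} and Proposition~\ref{dim}, no point separates a
region in $X$. In particular, $X\setminus\{x\}$ is a region, and each
of its compact subsets lies in a subcontinuum of $X\setminus\{x\}$.
Thus $x$ has arbitrarily small open neighborhoods $O$ with
$X\setminus O$ connected. For such $O$, the exact sequence of the pair
gives
\begin{equation}\label{kernel}
H^1_c(O;k)\cong
\ker\big(\check H^1(X;k)\to\check H^1(X\setminus O;k)\big).
\end{equation}

A non-zero class $\xi\in\check H^1(X;k)$ corresponds to a principal
$k$-covering of $X$ without a section. This covering is trivial over
some region $N$ containing $x$, and $N\setminus\{x\}$ is connected.
Hence any section over $X\setminus\{x\}$ would extend over $X$. So
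there is no such section, and some loop in $X\setminus\{x\}$ has
non-trivial monodromy. If $O$ misses this loop, then
$\xi|(X\setminus O)\ne0$. There are only finitely many classes $\xi$.
Therefore the kernel in \eqref{kernel} is trivial for all sufficiently
small $O$, and Wilder's theorem applies.
\end{proof}

\begin{thm}\label{sphere}
A simply connected homogeneous continuum which is separated by a
simple closed curve is homeomorphic to $\mathbb S^2$.
\end{thm}

\begin{proof}
A one-dimensional continuum retracts onto each of its simple closed
curves. So our continuum $X$ has dimension at least two. By
Lemma~\ref{wall} and Proposition~\ref{structure}, $X$ is locally
connected. Being simply connected, it has only trivial coverings, and
so $\check H^1(X;\Z/r)=0$ for all $r$. By Theorem~\ref{surface}, $X$ is
a simply connected closed surface.
\end{proof}

\section{Remarks on the hypotheses}

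Theorem~\ref{arc} fails in dimension one. The Menger curve is
homogeneous and is separated by a compact zero-dimensional set. Such a
set lies in an arc, and the arc, being nowhere dense, also separates
the curve.

In Theorem~\ref{poly}, acyclic polyhedra cannot be replaced by
arbitrary compacta with trivial cohomology in positive degrees. Let
$\Psi$ be the pseudo-arc, which is homogeneous \cite{bi}, and let $Z$
be a compact zero-dimensional set separating $\Psi$. The
two-dimensional homogeneous continuum $\Psi\times\Psi$ is separated by
the one-dimensional compactum $Z\times\Psi$, although
$\check H^1(Z\times\Psi;\Z)=0$. For the same reason, our results do not
settle the general question of Bing and Borsuk recalled in the
Introduction: a separator of an ANR need not have property $(F_{n-1})$.

Condition (2) cannot be omitted from Theorem~\ref{surface}. The
Pontryagin sphere, an inverse limit of connected sums of tori, is a
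two-dimensional homogeneous continuum \cite{ja}. It is separated by
simple closed curves, but it is not a surface.

\begin{qu}
Which two-dimensional homogeneous continua are separated by a simple
closed curve?
\end{qu}

By Theorem~\ref{arc}, the answer to the next question is negative for
$n=2$. By Theorem~\ref{poly}, it is negative for polyhedra in every
dimension.

\begin{qu}
Can an $n$-dimensional homogeneous continuum, $n\ge3$, be separated by
a compact AR of dimension $n-1$?
\end{qu}

\end{document}
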